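\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Trees in Graphs of High Minimum Degree with a Universal Vertex:\\ A Tight Result for Host Graphs of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for large $m$, each tree with $m$ edges embeds in every graph that has more than $m$ vertices, minimum degree at least $\lfloor\frac{2m}3\rfloor$ and a universal vertex. The minimum degree cannot be lowered by one. Reed and Stein proved this for graphs on exactly $m+1$ vertices.

More generally, we confirm a conjecture of Havet, Reed, Stein, and Wood for large $m$ and all graphs $G$ of maximum degree at least $\min\{|G|-cm,\,Cm\}$, where $c,C>0$ are absolute constants.
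\end{abstract}

\section{Introduction}

A greedy argument finds any tree with $m$ edges in a graph of minimum degree $m$, and disjoint copies of $K_m$ show that minimum degree $m-1$ is not enough. The minimum degree may be replaced with the average degree. This is the Erd\H os--S\'os conjecture, which was proved in 2026 by GPT-6 Astra (see~\cite{RiSc}). In large dense graphs it may also be replaced with the median degree~\cite{Coo,HP}.

Another way of ruling out the disjoint cliques is to ask for one vertex of degree $m$, which the star needs in any case. This vertex is expected to reduce the required minimum degree by a third.

\begin{conjecture}[Havet, Reed, Stein, and Wood~\cite{HRSW}]\label{conj}
Each tree with $m$ edges embeds in each graph $G$ with $\delta(G)\ge\lfloor\frac{2m}3\rfloor$ and $\Delta(G)\ge m$.
\end{conjecture}

Besomi, Pavez-Sign\'e and Stein~\cite{BPS} obtained an approximate version for dense graphs and trees of small maximum degree. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved the conjecture for large trees of bounded degree.

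For arbitrary trees, minimum degree $\lfloor\frac{2m}3\rfloor$ is known to suffice in two situations. The first is when $\Delta(G)$ exceeds a superexponential function of $m$~\cite{HRSW}. Hyde and Reed~\cite{HR} showed that for $\Delta(G)$ large enough in terms of $m$, even minimum degree $\lceil\frac m2\rceil$ will do. The second, due to Reed and Stein~\cite{RS1,RS2}, is when $m$ is large and $G$ has exactly $m+1$ vertices, so that the vertex of degree $m$ is universal.

We remove the restriction on the order of $G$ from the theorem of Reed and Stein.

\begin{theorem}\label{univ}
For all sufficiently large $m$, each tree with $m$ edges embeds in each graph that has at least $m+1$ vertices, minimum degree at least $\lfloor\frac{2m}3\rfloor$ and a universal vertex.
\end{theorem}

This range includes the extremal example from~\cite{HRSW}, so the bound is best possible for every large $m$. Indeed, add a universal vertex to two disjoint cliques of order $\lfloor\frac{2m}3\rfloor-1$, and let $T$ consist of a vertex and three branches whose orders differ by at most one. Whichever vertex of $T$ we delete, a component with at least $\lfloor\frac{2m}3\rfloor$ vertices remains, so $T$ does not embed.

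Theorem~\ref{univ} is a special case of our main result, which also replaces the superexponential function from~\cite{HRSW} with a linear one.

\begin{theorem}\label{main}
There are $c,C>0$ and $m_0\in\mathbb N$ such that Conjecture~\ref{conj} holds for all $m\ge m_0$ and all graphs $G$ with
$$\Delta(G)\ge\min\{|G|-cm,\ Cm\}.$$
\end{theorem}

We do not settle the whole conjecture: graphs whose maximum degree lies between $m$ and this bound are not covered. Theorem~\ref{main} is deduced from two lemmas in the next section, and the remaining sections prove these lemmas.

\section{Proof of Theorem~\ref{main}}

Our first lemma handles large maximum degree. Here a smaller minimum degree is enough.

\begin{lemma}\label{high}
For every $\eps>0$ there are $C$ and $m_0$ such that for $m\ge m_0$, each tree with $m$ edges embeds in each graph $G$ with $\delta(G)\ge(\frac12+\eps)m$ and $\Delta(G)\ge Cm$.
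\end{lemma}

The constant $\frac12$ is optimal, as cliques of order less than $\frac m2$ sharing one vertex contain no path with $m$ edges. The second lemma handles dense graphs.

\begin{lemma}\label{dense}
For every $C\ge1$ there are $c>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $\delta(G)\ge\lfloor\frac{2m}3\rfloor$, let $w\in V(G)$, and suppose that $H:=G[N(w)]$ satisfies $m\le|H|\le Cm$ and $\delta(H)\ge(\frac23-2c)m$. Then each tree with $m$ edges embeds in $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C$ from Lemma~\ref{high} with $\eps=\frac1{10}$, and then $c$ from Lemma~\ref{dense}. Let $w$ have maximum degree in $G$, so $\deg(w)\ge m$. If $\deg(w)\ge Cm$, apply Lemma~\ref{high}. Otherwise at most $cm$ vertices lie outside $N(w)$, and Lemma~\ref{dense} applies.
\end{proof}

From now on $m$ is large, $m^*:=\lfloor\frac{2m}3\rfloor$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In a rooted tree, each vertex counts as its own descendant. Besides the regularity lemma and the inequalities of Chernoff and Azuma, we use the following facts.

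\begin{enumerate}
\item[(F1)] A nonempty bipartite graph with parts $P,Q$ and at least $a|P|+b|Q|$ edges has a nonempty subgraph in which the vertices from $P$ have degree at least $a$, and those from $Q$ have degree at least $b$. (Repeatedly delete vertices of smaller degree.) A forest with colour classes of sizes at most $a$ and $b$ embeds greedily in this subgraph.
\item[(F2)] Every tree $T$ with $m\ge2$ edges has a vertex $z$ such that the components of $T-z$ have order at most $\frac{m+1}2$ and can be grouped into two forests of order at most $m^*$ (see~\cite[Section 3]{PVW}).
\item[(F3)] For fixed $\alpha>0$ and $\Delta$, and large $N$, each $N$-vertex graph of minimum degree at least $(\frac12+\alpha)N$ contains all $N$-vertex trees of maximum degree at most $\Delta$~\cite{KSS}.
\item[(F4)] For fixed $q>0$, large $N$ and $k>qN$, an $N$-vertex graph with at least $\frac N2$ vertices of degree at least $k$ contains all trees, and thus all forests, on at most $k+1$ vertices~\cite{Coo,HP}.
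\end{enumerate}

\section{The proof of Lemma~\ref{high}}

We measure how many neighbours very many vertices can have in one small set. If this number is low, we can embed large subtrees far away from whatever has been used before. If it is high, we can only do this for smaller subtrees, but we gain a very unbalanced bipartite graph that takes the middle of the tree.

\paragraph{Setting up.}
We may assume that $\eps=4\theta$, where $\theta\le\frac18$ and $i^*:=\frac1{2\theta}$ is an integer. Set $t:=4/\theta$. Suppose a tree $T$ with $m$ edges does not embed in $G$. By (F1), with $a=\frac{m+1}2$ and $b=m+1$, any disjoint sets $P,B$ satisfy
\begin{equation}\label{PB}
e(P,B)\ge(\tfrac12+2\theta)m|P|\quad\Longrightarrow\quad |P|\le|B|/\theta .
\end{equation}
Given $B$, repeatedly delete vertices of degree less than $\theta m$ from $G-B$. Then~\eqref{PB} applies to the set $P$ of deleted vertices. So the \emph{closure} $B\cup P$ of $B$ has size at most $(1+1/\theta)|B|$, and each vertex outside it has at least $\theta m$ neighbours outside it.

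For $0\le i\le i^*$ put $h_i:=\frac12+(2-i)\theta$ and $g_i:=(i+1)\theta$. Choose constants
$$1+1/\theta=\Lambda_0\ll C_0\ll\Lambda_1\ll C_1\ll\dots\ll\Lambda_{i^*}\ll C_{i^*}\ll C.$$
Call $G$ \emph{$i$-safe} if for all $K\ge1$ and all sets $B$ with $|B|\le Km$, at most $\Lambda_iK^tm$ vertices have more than $h_im$ neighbours in $B$. By~\eqref{PB}, $G$ is $0$-safe.

\begin{claim}\label{layers}
Let $G$ be $i$-safe, let $|U|\le m$, and let $F$ be a rooted tree with $|F|\le g_im$. Then all but at most $C_im$ vertices are the root of a copy of $F$ in $G-U$.
\end{claim}

\begin{proof}
Let $B_0$ be the closure of $U$. Given $B_j$, let $S_j$ be the set of vertices with fewer than $(g_i+\theta)m$ neighbours outside $B_j$. Let $B_{j+1}$ be the closure of the set consisting of $B_j$, $S_j$ and all vertices with at least $\theta^2m/16$ neighbours in $S_j$. The vertices of $S_j$ have more than $h_im$ neighbours in $B_j$, and they have degree at most $|B_j|+m$. Hence $|B_{j+1}|/m$ is bounded in terms of $|B_j|/m$, $\Lambda_i$ and $\theta$. In particular, $|B_t|\le C_im$.

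Put the root anywhere outside $B_t$. Embed the rest of $F$ from the top down, in phases $j=t-1,\dots,0$, placing at most $\theta m/2$ vertices in $G-B_j$ during phase $j$. When this phase begins, all images lie outside $B_{j+1}$. So none of them is in $S_j$, and at most $\theta m/4$ vertices of $S_j$ are adjacent to $\theta m/4$ or more of them. We forbid these vertices during the phase.

An image outside $S_j$ has at least $|F|+\theta m$ neighbours in $G-B_j$. An image in $S_j$ has at least $\theta m$ such neighbours, of which fewer than $\frac34\theta m$ are used. In both cases there is an unused neighbour that is not forbidden.
\end{proof}

\begin{claim}\label{nextsafe}
If $i<i^*$ and $G$ is $i$-safe, then $G$ is $(i+1)$-safe.
\end{claim}

\begin{proof}
Write $g:=g_i\le\frac12$. If the claim fails, there are $K\ge1$ and sets $D,A$ with $|D|\le Km$ and $|A|>\Lambda_{i+1}K^tm$ such that each vertex of $A$ has more than $(\frac12-g+2\theta)m$ neighbours in $D$. We will embed $T$.

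We begin with dependent random choice (see~\cite{FS}). Call a set \emph{good} if it has more than $(C_i+1)m$ common neighbours, and \emph{bad} otherwise. For a random $a\in A$ and $r\le t$, the expected number of bad $r$-subsets of $N(a)\cap D$ is at most $(C_i+1)m^r/\Lambda_{i+1}$. So, fixing $\nu\ll\theta$, we find $a$ for which this number is at most $\nu m^r$ for both $r=2$ and $r=t$. Remove from $N(a)\cap D$ all vertices lying in more than $\sqrt\nu m$ of its bad pairs. The remaining set $D'$ has size at least $(\frac12-g+\theta)m$. It contains a good $t$-set, and each of its vertices lies in a good pair.

Root $T$ at the vertex $z$ from (F2). Let $T_0$ be the subtree formed by the vertices with more than $gm$ descendants. It has at most $1/\theta$ leaves other than $z$. Either there are at least two such leaves, or $T_0-z$ lies in one component of $T-z$. In both cases $|T_0|\le(1-2g)m+3$. As $T_0$ has few leaves, its colour classes differ in size by at most $t$, and the degrees exceeding two in $T_0$ sum to at most $t$.

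For $v\in V(T_0)$, let $F_v$ be the component of $T-E(T_0)$ containing $v$. Name the colour classes $X,Y$ of $T_0$ so that $\sum_{v\in X}(|F_v|-1)\le\frac12(m+1-|T_0|)$. We map $Y$ injectively to $D'$ so that for each $v\in X$, the image of $N_{T_0}(v)$ is good. To do so, first put the neighbours of those $v\in X$ that have degree at least three in $T_0$ into the good $t$-set. Then place the rest of $Y$ greedily, making all pairs at distance two good. In each step this excludes at most $|Y|+t^2\sqrt\nu m<|D'|$ vertices.

Each $v\in X$ will go to a common neighbour of the image of $N_{T_0}(v)$. First take the at most $t$ vertices $v\in X$ with $|F_v|>gm$, and embed their trees $F_v$ greedily. This works because by then we use at most
$$|Y|+\tfrac12(m+1-|T_0|)+t\le\delta(G)$$
vertices in total. What remains are the other trees $F_v$ with $v\in X$, and the components of $F_v-v$ with $v\in Y$. Each of these has order at most $gm$, and more than $C_im$ candidates for its root. Claim~\ref{layers} embeds them one at a time, a contradiction.
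\end{proof}

Thus $G$ is $i^*$-safe, and $g_{i^*}=\frac12+\theta$. Put the vertex $z$ from (F2) on a vertex of degree at least $Cm$, and embed the components of $T-z$ one at a time by Claim~\ref{layers}. This contradiction proves Lemma~\ref{high}.\qed

\section{The proof of Lemma~\ref{dense}}

\subsection{Idea of the proof of Lemma~\ref{dense}}

As in~\cite{RS1,RS2}, we distinguish whether or not some vertex of $T$ is adjacent to many leaves. If so, this vertex goes to $w$, and its leaves are embedded last. If not, we again follow~\cite{RS2} and set aside a small part of $T$ and a random set of vertices for the end.

In both cases we are left with a tree $T_0$ that has noticeably fewer than $m$ vertices. We embed $T_0$ whenever the reduced graph of $H$ has two expansion properties. If one of these fails, then $H$ has a small separator or a dense bipartite part, and we embed all of $T$ directly. Only there do we need the exact minimum degree.

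\subsection{Three auxiliary lemmas}

The first lemma embeds $T_0$. It matters that the coefficient of $\lambda$ is less than one.

\begin{lemma}\label{almost}
For every $C\ge1$ and all sufficiently small $\rho>0$ there is $c>0$ such that the following holds for large $m$. Let $G,w,H$ be as in Lemma~\ref{dense}, and suppose that some tree with $m$ edges does not embed in $G$. Let $T_0$ be a tree in which no vertex is adjacent to more than $\lambda m$ leaves, and let $\zeta\ge0$ satisfy
\begin{equation}\label{room}
\frac{|T_0|}m+\frac34\lambda+\zeta\le1-10\rho .
\end{equation}
Then there is $Z\subseteq V(H)$ with $|Z|\le(\zeta+\rho)|H|$ such that $T_0$ embeds in $H-Z$, and each vertex of $H$ has at least $(\frac23\zeta-\rho)m$ neighbours in $Z$.
\end{lemma}

The second lemma finishes the embedding when $H$ has few spare vertices.

\begin{lemma}\label{span}
For every $\alpha>0$ there is $\gamma>0$ such that the following holds for large $N$. Let $G$ be an $N$-vertex graph with $\delta(G)\ge(\frac12+\alpha)N$ and a universal vertex $w$. Let $T$ be a rooted $N$-vertex tree with $\Delta(T)\le\gamma N$. Then $T$ embeds in $G$, with its root on any prescribed vertex other than $w$.
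\end{lemma}

Both proofs cut the tree into small pieces, in a way that goes back to~\cite{AKS}.

\begin{definition}[$q$-cut]
Let $T$ be a rooted tree, and let $S\subseteq V(T)$ contain the root. Call the vertices of $S$ \emph{seeds}, and the components of $T-S$ \emph{shrubs}. Suppose that for each shrub $B$, at most one seed $s$ has its parent in $B$. The \emph{tail} of $B$ consists of the vertices of $B$ that descend from one of the four nearest proper ancestors of $s$. It is empty if there is no such $s$. We call $S$ a \emph{$q$-cut} if each shrub, and also the union of all tails, has at most $q$ vertices.
\end{definition}

\begin{lemma}\label{cut}
Any $K$ vertices of a rooted tree of order at most $N$ lie in a $\beta N$-cut whose size is bounded in terms of $K$ and $\beta>0$.
\end{lemma}

\subsection{Proving Lemma~\ref{dense}}

Let $\gamma_0\le1$ be given by Lemma~\ref{span} for $\alpha=0.02$. Set $\tau:=10^{-4}/C$ and $\tau':=\gamma_0\tau$, choose $\rho\ll\gamma\ll\tau'$, and take $c$ from Lemma~\ref{almost}. Suppose a tree $T$ with $m$ edges does not embed in $G$. Let $t$ be adjacent to the largest number of leaves of $T$, say $\lambda m$.

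If $\lambda\ge\gamma$, delete these leaves to obtain $T_0$. No vertex of $T_0$ is adjacent to more than $\lambda m+1$ leaves, so Lemma~\ref{almost} with $\zeta=0$ embeds $T_0$ in $H$. Move $t$ to $w$. As $|H|\ge m$, there is room in $H$ for the deleted leaves, a contradiction.

So $\lambda<\gamma$. We choose a vertex $t^*$ and a union $F$ of components of $T-t^*$, with $f:=|F|$, as follows.
\begin{enumerate}[(a)]
\item If $\Delta(T)\le\tau'm$, root $T$ and let $t^*$ be a deepest vertex with at least $\tau m$ proper descendants. Choose $F$ below $t^*$ with $\tau m\le f\le3\tau m$.
\item Otherwise let $t^*$ have degree more than $\tau'm$. At least $\tau'm/2$ components of $T-t^*$ have order at most $2/\tau'$. Form $F$ from such components, with $\tau'm/2\le f\le\tau'm$.
\end{enumerate}
Apply Lemma~\ref{almost} to $T_0:=T-F$ with $\zeta:=0.8f/m$. Then $T_0$ is embedded in $H-Z$, where $|Z|\le0.81f|H|/m$ and each vertex of $H$ has at least $0.53f$ neighbours in $Z$.

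If $|H|\ge1.1m$, the set $O$ of unused vertices of $H-Z$ has size at least $m/20$, while $|Z|\le3\cdot10^{-4}m$. Thus $e(O,Z)\ge\frac f2|O|+f|Z|$. We embed $F$ by (F1) and move $t^*$ to $w$.

If $|H|<1.1m$, then $|Z|\le0.9f$. In case (a), add to $Z$ the vertex $w$, the image of $t^*$, and further unused vertices of $H$, until there are $f+1$ vertices. These induce a graph of minimum degree at least $0.52(f+1)$ in which $w$ is universal. Lemma~\ref{span}, with root $t^*$, completes the embedding. In case (b), move $t^*$ to $w$ and extend $Z$ to a set of $f$ unused vertices of $H$. Since $F$ lies in an $f$-vertex tree of bounded degree, (F3) completes the embedding. Each case gives a contradiction.\qed

\subsection{Proof of Lemma~\ref{cut}}

Repeatedly select a deepest vertex with more than $\beta N$ descendants, and delete its descendants. This selects at most $1/\beta$ vertices. Add the root and the $K$ given vertices, and close the set under lowest common ancestors, which at most doubles its size. Call the result $S_0$, and let $S_i$ arise from $S_0$ by adding the $4i$ nearest proper ancestors of each of its vertices.

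Each $S_i$ is closed under lowest common ancestors, so at most one seed has its parent in any given shrub. If $v$ lies in a tail for $S_i$, then the first vertex on the path from $v$ to the root that has a descendant in $S_0$ belongs to $S_{i+1}\setminus S_i$. So tails for different $i$ are disjoint, and some $S_i$ with $i\le\lceil1/\beta\rceil$ is a $\beta N$-cut.\qed

\section{The proof of Lemma~\ref{span}}

We use absorption by switching, as in~\cite{BHK,KM}. The idea of placing the parent of the most leaves on $w$, in order to cover the vertices that cannot be absorbed, is from~\cite{RS2}.

Choose $\gamma\ll\beta\ll\theta\ll\eps\ll\zeta\ll\alpha$, and take a $\beta N$-cut $S$ from Lemma~\ref{cut}. List the seeds and shrubs by the depth of their top vertex, so that each initial segment of the list forms a subtree. Let $T_1$ be the first of these subtrees with at least $\zeta N$ vertices, and $T_2$ the last with at most $(1-\eps)N$ vertices. Only seeds and their parents can be vertices of $T_1$ with a neighbour outside $T_1$.

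\begin{claim}\label{absorber}
There are an embedding $\varphi$ of $T_1$, with the root as prescribed, and an independent set $A\subseteq V(T_1)$ which avoids the root and has no neighbours outside $T_1$, with the following property. For each vertex $u$ and each unused vertex $v$, at least $2\eps N$ vertices $s\in A$ satisfy $\varphi(s)\in N(u)$ and $\varphi(N_T(s))\subseteq N(v)$.
\end{claim}

\begin{proof}
To embed a vertex \emph{randomly} is to choose uniformly among the unused neighbours of its parent's image, other than $w$. Any two vertices have at least $2\alpha N$ common neighbours. So whatever happened before, the choice lies in a given neighbourhood with probability at least $\alpha$.

Let $A$ be the set of leaves of $T$ in $T_1$ other than the root and its children, and suppose first that $|A|\ge\zeta N/100$. Let $t$ have the most children in $A$, say $k\le\gamma N$. Embed $T_1-A$ randomly from the top down, except that $t$ goes to $w$. Call $v\neq w$ \emph{poor} if fewer than $\alpha|A|/2$ vertices of $A$ have their parent in $N(v)$. By Azuma's inequality, the expected number of poor vertices is at most
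$$N\exp\Big(-\frac{\alpha^2|A|}{8k}\Big)\le N\exp\Big(-\frac{\alpha^2\zeta N}{800k}\Big)<k,$$
as $k/N\le\gamma$. Fix an outcome with fewer than $k$ poor vertices. Embed the $k$ leaves at $t$ so that no poor vertex stays unused, and embed the rest of $A$ randomly. For any $u$, and any $v\ne w$ that is not poor, Azuma's inequality gives at least $\alpha^2|A|/6\ge2\eps N$ suitable vertices $s$ with probability $1-o(N^{-2})$.

Now suppose $|A|<\zeta N/100$. Then at most $\zeta N/50$ vertices of $T_1$ are the root, are leaves of $T_1$, or have a neighbour outside $T_1$. The degrees exceeding two in $T_1$ sum to at most $3\zeta N/50$. Hence at least $\zeta N/2$ three-vertex paths in $T_1$ avoid the root and consist of vertices of degree two in $T$. We can select $\zeta N/10$ disjoint ones. Redefine $A$ as the set of their middle vertices, and embed $T_1$ randomly in depth-first order. Given the past, each selected path has its ends in $N(v)$ and its middle in $N(u)$ with probability at least $\alpha^3$. Azuma's inequality and a union bound finish the proof.
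\end{proof}

\paragraph{Extending the embedding to $T_2$.}
Split the unused vertices at random into sets $R_0,O_0$ of size $\lfloor\eps N/4\rfloor$, sets $R_1,\dots,R_k$ of size $q:=\lfloor\theta N\rfloor$, and fewer than $q$ further vertices. We may assume that each vertex of $G$ is adjacent to at least a $(\frac12+\frac\alpha2)$-fraction of each of these sets. Note that $kq\ge|T_2|-|T_1|$. So we can go through the rest of $T_2$ in at most $k$ rounds, each taking a stretch of our list with at most $q+\beta N$ vertices.

Seeds and roots of shrubs go to $R_0$. There are at most $|S|(\gamma N+1)\le\frac\alpha2|R_0|$ of them, so seeds can be placed greedily. All other vertices of round $i$ go to $O\cup R_i$, where $O$ is the unused part of $O_0\cup R_1\cup\dots\cup R_{i-1}$ at the start of the round. We have $|O|\ge|O_0|-k\beta N\ge\eps N/5$. By (F1), there are nonempty sets $O'\subseteq O$ and $R'\subseteq R_i$ such that the vertices of $O'$ have at least $(\frac12+\frac\alpha4)q$ neighbours in $R'$, and those of $R'$ have at least $2q$ neighbours in $O'$.

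For each shrub, split its non-root vertices by the parity of their depth. Assign the smaller class to $R'$ and the other to $O'$. Then throughout the round, each vertex of $O'\cup R'$ keeps at least $\alpha q/8$ unused neighbours on the other side. When we come to a shrub, let $U$ be the unused part of the side assigned to the children of its root. Each vertex of $U$ shares at least $\frac\alpha2|R_0|$ unused neighbours in $R_0$ with the image of the seed above the shrub. So we can put the root on a vertex with at least $\frac\alpha2|U|\ge\gamma N$ neighbours in $U$. We place its children there and continue greedily.

\paragraph{Finishing the embedding.}
At most $2\eps N$ vertices remain, and we add them from the top down. To add a vertex whose parent has image $u$, take an unused vertex $v$, and a vertex $s\in A$ as in Claim~\ref{absorber} that has not been moved yet. Move $s$ to $v$, and put the new vertex on $\varphi(s)$. The neighbours of vertices in $A$ never move, so this is an embedding.\qed

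\section{The proof of Lemma~\ref{almost}}

\subsection{The reduced graph}

Choose $\eta\ll\xi\ll\rho$, and set $c:=\eta/4$ and $d_0:=\eta/(4C)$. For each $K\ge1$ choose $\eps\ll d_0,1/K$. Let $M$ be the bound on the number of clusters in the regularity lemma for $\eps$, and choose $\beta\ll\eps,1/M$. By Lemma~\ref{cut}, any $K$ vertices of a rooted tree of order at most $m$ lie in a $\beta m$-cut of size at most some number $s(K)$.

Order the vertices of $T_0$ by the number of adjacent leaves, starting with the largest. Put $K_0:=1$ and $K_{i+1}:=K_i+s(K_i)$. For some $i\le\lceil1/\xi\rceil$, the vertices in places $K_i+1,\dots,K_{i+1}$ have at most $\xi m$ adjacent leaves in total. We fix $K:=K_i$ with its $\eps,M,\beta$, and let $\mathcal K$ consist of the first $K$ vertices (or of all vertices, if there are fewer). Then
\begin{equation}\label{light}
\text{any $s(K)$ vertices outside $\mathcal K$ have at most $\xi m$ adjacent leaves in total.}
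\end{equation}
Note that $K$ is bounded independently of $m$ and $T_0$.

The degree form of the regularity lemma~\cite{KS} gives a spanning subgraph $H'$ of $H$ and at most $M$ clusters $V_x$ of equal size $L$, covering all but $\eps|H|$ vertices. Each vertex loses at most $(d_0+\eps)|H|$ edges. In $H'$, the clusters are independent, and each pair $(V_x,V_y)$ is $\eps$-regular, with a density $d_{xy}$ that is zero or at least $d_0$. Let $R$ be the graph on the clusters whose edges are the pairs with $d_{xy}>0$. For $Y\subseteq V(R)$ write
$$V_Y:=\bigcup_{y\in Y}V_y,\qquad \mu(Y):=\frac{|V_Y|}m,\qquad \deg(x,Y):=\sum_{y\in Y}d_{xy}\mu(y),$$
and let $N(Y)$ be the set of clusters with a neighbour in $Y$. We have $\mu(V(R))\ge1-\eta$ and $\deg(x):=\deg(x,V(R))\ge\frac23-\eta$ for all $x$. Moreover, in $H$,
\begin{equation}\label{vertexdeg}
\begin{array}{c}\text{each vertex of $V_x$ has at least $(\frac23-\eta)m$ neighbours in $V_{N(x)}$,}\\ \text{and at most $\eta m$ other neighbours.}\end{array}
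\end{equation}

\begin{definition}[expanding]
We call $R$ \emph{expanding} if
\begin{enumerate}
\item[\rm(E1)] each nonempty $Y\subseteq V(R)$ has $N(Y)=V(R)$ or $\mu(N(Y)\setminus Y)\ge\frac13-\rho$; and
\item[\rm(E2)] $\mu(N(Y))\ge\min\{2\deg(x,Y)-\frac13,\,1\}-\rho$ for each $x$ and each $Y\subseteq N(x)$.
\end{enumerate}
\end{definition}

\subsection{Four lemmas on the reduced graph}

Our first lemma, which is proved in Section~\ref{sec:ext}, lets us assume that $R$ is expanding.

\begin{lemma}\label{extremal}
If $R$ is not expanding, then each tree with $m$ edges embeds in $G$.
\end{lemma}

A \emph{route} from a cluster $x$ is a walk $xuvv'$ in $R$, where $v'=u$ is allowed. It sends the root of a rooted tree $B$ to $u$, the vertices of odd depth to $v$, and all other vertices to $v'$. A function $\tau\ge0$ on $V(R)$ is a \emph{budget for $B$ at $x$} if for each $J\subseteq V(R)$ with $\mu(J)\le\eta$ there is a random route from $x$ with $u\notin J$ such that, for all clusters $j$,
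$$\mathbb E[\text{number of vertices sent to }j]\le\tau(j)\qquad\text{and}\qquad\mathbb P[u=j]\le d_{xj}\tau(j).$$

A \emph{placement} of a tree is a homomorphism $p$ to $R$ that is constant on one colour class and uses at most $K+2$ clusters. For a set $A$ of vertices on which $p$ is defined, let
$$\operatorname{cov}(A):=\sum_j\mu(j)\Big(1-\prod_{s\in A}(1-d_{p(s)j})\Big).$$
Call a shrub \emph{ordinary} if it is not equal to its tail.

\begin{lemma}\label{embed}
Let $T'$ be a rooted tree of order at most $m$ with a placement $p$ and a $\beta m$-cut $S$, where $|S|\le s(K)$. Let $\mathcal K'\subseteq S$ have size at most $K$, and let $W\subseteq V(H)$ contain at least $\pi L$ vertices of each cluster. Suppose that each ordinary shrub $B$ has a budget $\tau_B$ at $p(s)$, where $s$ is the parent of its root, and that $\sum_B\tau_B(j)\le(\pi-\xi)L$ for all $j$.

Then there is an embedding $\varphi$ of $T'$ in $H[W]$ with $|N_H(\varphi(A))|\ge(\operatorname{cov}(A)-\xi)m$ for all $A\subseteq\mathcal K'$.
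\end{lemma}

In an expanding graph, any shrub with an edge can be spread evenly over the clusters, wherever its seed lies.

\begin{lemma}\label{shrubs}
Let $R$ be expanding, and let $B$ be a rooted tree with $|B|\ge2$. Then $\tau(j):=|B|\mu(j)/(1-3\rho)$ is a budget for $B$ at every cluster.
\end{lemma}

For leaves this is false, and their parents have to be placed with care.

\begin{lemma}\label{leaves}
Let $R$ be expanding, and let $a_s\in[0,\lambda]$, for $s\in\mathcal K$, have sum $\ell\le1$. Then $T_0$ has a placement such that $\sum_{s\in A}a_s\le(\ell+\frac34\lambda+5\rho)\operatorname{cov}(A)$ for all $A\subseteq\mathcal K$.
\end{lemma}

\subsection{Proving Lemma~\ref{almost}}

By Lemma~\ref{extremal}, $R$ is expanding. Root $T_0$ and take a $\beta m$-cut $S\supseteq\mathcal K$ with $|S|\le s(K)$. Obtain $T'$ by deleting all ordinary shrubs of order one, which are leaves of $T_0$. Let $a_sm$ of them be adjacent to $s\in\mathcal K$. By~\eqref{light}, at most $\xi m$ others were deleted. Take the placement from Lemma~\ref{leaves}, and set $\theta:=\ell+\frac34\lambda+5\rho$.

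Put each vertex of $H$ independently into $Z$, $X$ or $W$, with probabilities $\zeta$, $\theta+10\xi$ and $1-\zeta-\theta-10\xi$. By Chernoff's inequality we may assume the following.
\begin{itemize}
\item The set $Z$ satisfies the bounds in Lemma~\ref{almost}.
\item The set $W$ has at least $\pi L$ vertices in each cluster, where $\pi:=1-\zeta-\theta-11\xi$.
\item Each $A'\subseteq V(H)$ with $|A'|\le K$ has $|N_H(A')\cap X|\ge(\theta+10\xi)|N_H(A')|-\xi m$.
\end{itemize}
By~\eqref{room}, the budgets from Lemma~\ref{shrubs} sum to at most $(|T_0|/m-\ell+4\rho)L\le(\pi-\xi)L$ in each cluster. So Lemma~\ref{embed}, with $\mathcal K'=\mathcal K$, embeds $T'$ in $H[W]$.

The image of each seed has at least $\xi m$ neighbours in $X$. A nonempty set $A\subseteq\mathcal K$ has $\operatorname{cov}(A)\ge\frac23-\eta$, so its image has at least
$$(\theta\operatorname{cov}(A)+\xi)m\ge\sum_{s\in A}a_sm+\xi m$$
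neighbours in $X$. By Hall's theorem, the deleted leaves can be embedded in $X$.\qed

\subsection{Proof of Lemma~\ref{embed}}

We work in $H'$. For $d_{ij}>0$, a vertex of $V_i$ is \emph{typical} for a set $A\subseteq V_j$ if it has $(d_{ij}\pm\eps)|A|$ neighbours in $A$. If $|A|\ge\eps L$, all but at most $2\eps L$ vertices of $V_i$ are typical for $A$. Split each $W\cap V_j$ into a \emph{reservoir} of size $\lfloor\xi L/4\rfloor$ and a remainder $W_j$. The reservoirs will take the seeds and the tails, which have at most $2\beta m$ vertices.

We treat the seeds in order of depth. For each seed $s$ we embed $s$, choose routes for the ordinary shrubs directly below $s$, and then embed all shrubs directly below $s$.

\paragraph{Choosing the image of a seed.}
Call $j\in N(p(s))$ \emph{bad} for a vertex of $V_{p(s)}$ if this vertex is atypical for one of the following sets:
\begin{itemize}
\item the unused part of $W_j$, whose size will always be at least $\xi L/2$;
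\item a set $V_j\setminus N(\varphi(A))$ of size at least $\eps L$, where $A\subseteq\mathcal K'$ is already embedded.
\end{itemize}
By Markov's inequality, for all but $\sqrt\eps L$ vertices the set $J$ of bad clusters has $\mu(J)\le\eta/K$. We will embed $s$ in such a vertex.

If $j$ is not bad for any vertex of $\varphi(\mathcal K')$, induction on $|A|$ gives
$$|V_j\setminus N(\varphi(A))|\le\Big(\prod_{s\in A}(1-d_{p(s)j})+|A|\eps\Big)L$$
for $A\subseteq\mathcal K'$. Summing over $j$ yields the required bound on $|N_H(\varphi(A))|$.

\paragraph{Choosing the routes.}
For each ordinary shrub $B$ directly below $s$, consider the random route given by $\tau_B$ and $J$. Define a random vector $X_B$, with a coordinate for each cluster and one for each pair of a seed and a cluster. Coordinate $j$ counts the vertices sent to $j$, coordinate $(s,j)$ indicates that the root is sent to $j$, and all other coordinates are zero.

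Choose an outcome for which $X_B-\mathbb EX_B$ has nonpositive inner product with the sum of the corresponding differences for the earlier shrubs. Then at all times this sum has squared norm at most $\sum_B(4|B|)^2\le16\beta m^2$. So each of its coordinates is at most $\eps L$.

Let $\tau_s$ be the sum of the budgets at $s$, and let $r_j$ be the number of roots at $s$ that are sent to $j$. By the previous paragraph, $r_j\le d_{p(s)j}\tau_s(j)+\eps L$, and at least $\tau_s(j)+\xi L/2$ vertices of $W_j$ are unused when $s$ is embedded. So for each $j\in N(p(s))\setminus J$ we can reserve $r_j+\lceil d_0\xi L/8\rceil$ unused neighbours of $\varphi(s)$ in $W_j$ for these roots, until the shrubs at $s$ are finished. Throughout, at least $\xi L/2$ vertices of each $W_j$ are neither used nor reserved.

\paragraph{Redirecting the tails.}
Seeds, and shrubs that are not ordinary, are assigned to clusters by $p$. Now let an ordinary shrub below $s$ contain the parent of a seed $s'$, and let $t$ be the parent of the top vertex of its tail. The path from $t$ to $s'$ has five edges. From the cluster of $t$ we can return along the route to $p(s)$ in at most three steps, and go on to $p(s')$ in at most two, using an odd number of steps altogether. Repeating an edge if necessary, we obtain a walk of length five, and we reassign the path to this walk. Each other vertex of the tail is assigned to the cluster of its grandparent.

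\paragraph{Embedding the vertices.}
Each vertex has a \emph{target} in its cluster. For seeds and tail vertices this is the reservoir, and for roots of ordinary shrubs it is the reserved set. For any other vertex it is the part of $W_j$ that is neither used nor reserved when its shrub is started.

We embed each vertex in an unused vertex of its target that is adjacent to the image of its parent. We require it to be typical for the targets of those children that are not roots of ordinary shrubs. There are at least $d_0\xi L/10$ candidates, by the typicality of the parent or by the reservation. At most $2(K+2)\eps L+\sqrt\eps L$ of them are excluded. So the embedding succeeds.\qed

\subsection{Proof of Lemma~\ref{shrubs}}

Fix $x$ and $J$, and put $\kappa:=1-3\rho$. Split each cluster $j$ into two \emph{atoms} of total mass $\mu(j)$. One of them is called \emph{inner}; it has mass $d_{xj}\mu(j)$ if $j\notin J$, and mass zero otherwise. Discard atoms of mass zero, and call two atoms adjacent if their clusters are. The inner atoms have total mass at least $\frac23-2\eta$.

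Consider walks $uvv'$ of atoms, with $u$ inner. It suffices to find a random such walk that sends to each atom, in expectation, at most $|B|/\kappa$ times its mass. Let $B$ have $a$ vertices of even depth and $b\ge1$ of odd depth. By the minimax theorem, it is enough to show the following. For each cost function $f\ge0$ on the atoms whose integral with respect to mass is $\kappa$, there is a walk whose \emph{excess}
$$f(u)+bf(v)+(a-1)f(v')-(a+b)$$
is at most zero.

For $\sigma\in(0,1]$, let $h(\sigma)$ be the least $t\ge0$ such that the atoms of cost more than $t$ have mass less than $\kappa\sigma$. Then $h$ is nonincreasing, $\int_0^1h\le1$, and
\begin{equation}\label{cheap}
\text{each set of mass at least $\kappa\sigma$ has an atom of cost at most $h(\sigma)$.}
\end{equation}
Let $h_1,h_2,h_3$ be the averages of $h$ on the three thirds of $(0,1]$, so that $h_1+h_2+h_3\le3$. Write $h_2=1+g$, and call an atom \emph{plain} if it costs at most $1+g$. By~\eqref{cheap} with $\sigma=\frac23$, some inner atom is plain, and each atom has a plain neighbour. If $g\le0$, a walk of plain atoms will do. So assume $g>0$.

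\paragraph{The case $a\le2b$ and $b\le2a$.}
By averaging, there is $\sigma\in(0,\frac13]$ such that $r:=h(\sigma)$ and $e:=h(1-\sigma)$ satisfy $r+e\le h_1+h_3\le2-g$. As $r\ge1+g$, we have $e\le1-2g$. Let $A$ be the set of inner atoms of cost at most $r$, and let $Y$ be the set of their clusters. Then $A$ has mass at least $\frac23-2\eta-\sigma$. By (E1), $A$ and the atoms of $N(Y)$ together have mass at least $1-\sigma-2\rho\ge\kappa(1-\sigma)$. So one of these atoms costs at most $e$.

If this atom is in $A$, take it as $u=v'$, and let $v$ be plain. The excess is at most $g(b-2a)\le0$. Otherwise take it as $v$, with $u\in A$ and $v'$ plain. The excess is at most
$$(r+e-2)+(b-1)(e-1)+(a-1)g\le g(a-2b)\le0 .$$

\paragraph{The remaining cases.}
The average of $h$ on $(0,\frac16]$ is at most $2h_1-h_2$. So there is $\sigma\in(0,\frac16]$ such that $r:=h(\sigma)$ and $e:=h(1-2\sigma)$ satisfy $r+2e\le2h_1-h_2+2h_3\le3-3g$. Again $e\le1-2g$. By (E2) and~\eqref{cheap}, if $y$ is a cluster and $Y\subseteq N(y)$ has $\deg(y,Y)\ge\frac23-2\eta-\sigma$, then $N(Y)$ contains an atom of cost at most $e$.

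If $b>2a$, apply this to $y=x$ and the clusters of the inner atoms of cost at most $r$. We obtain a walk with $f(u)\le r$, $f(v)\le e$ and $v'$ plain. Its excess is at most
$$(r+2e-3)+(b-2)(e-1)+(a-1)g\le g(a-2b)<0.$$
If $a>2b$, let $u$ be a plain inner atom, with cluster $y$. Let $Y$ consist of the clusters in $N(y)$ that have an atom of cost at most $r$. We obtain a walk with $f(v)\le r$ and $f(v')\le e$. Its excess is at most
$$g+b(r+2e-3)+(a-1-2b)(e-1)\le g-3gb<0.$$
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{leaves}}

We first find a cluster $x$ and a random cluster $y\in N(x)$ such that the numbers $q_j:=\min\{\mathbb Ed_{yj},\frac12\}$ satisfy
\begin{equation}\label{rich}
\sum_jq_j\mu(j)\ge\tfrac12-\rho .
\end{equation}
Suppose two clusters $y_1,y_2$, possibly equal, have a common neighbour $x$ and satisfy $\sum_j\min\{1,d_{y_1j}+d_{y_2j}\}\mu(j)\ge1$. Then we let $y$ be $y_1$ or $y_2$ with equal probability.

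Otherwise take any $x$, and let $y=j$ with probability $d_{xj}\mu(j)/\deg(x)$. Each $v\in N(N(x))$ has a common neighbour with $x$. Since $dd'\ge d+d'-\min\{1,d+d'\}$ for $d,d'\in[0,1]$, we get
$$\mathbb Ed_{yv}\ge\frac{\deg(x)+\deg(v)-1}{\deg(x)}\ge\frac12-3\eta .$$
By (E2), $\mu(N(N(x)))\ge1-2\eta-\rho$, and~\eqref{rich} follows.

Place on $x$ a colour class of $T_0$ whose numbers $a_s$ sum to at most $\ell/2$. Give each cluster $j$ a supply of $(\ell+4\rho)\mu(j)$. The vertices $s\in\mathcal K$ now try, one after the other, to collect the amount $a_s$. Vertex $s$ may take at most a $d_{p(s)j}$-fraction of what is left in $j$.

The vertices placed on $x$ go first, and they succeed because $\ell\deg(x)\ge\ell/2$. The others follow in increasing order of $a_s$. If a total of $t$ has been taken so far, then by~\eqref{rich} the expected amount available from $y$ is at least
$$(\ell+4\rho)(\tfrac12-\rho)-\tfrac t2\ge\tfrac12(\ell-t).$$
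Choose $p(s)\in N(x)$ attaining this. Then the last vertex collects at least half of its amount, and all earlier ones collect their whole amount. Place the remaining vertices of $T_0$ on one fixed neighbour of $x$.

By induction on $|A|$, the vertices of a set $A\subseteq\mathcal K$ take at most a fraction $1-\prod_{s\in A}(1-d_{p(s)j})$ of the supply of $j$. Hence $\sum_{s\in A}a_s\le(\ell+4\rho)\operatorname{cov}(A)+\frac\lambda2$. For nonempty $A$ we have $\operatorname{cov}(A)\ge\frac23-\eta$, and so $\frac\lambda2\le(\frac34\lambda+\rho)\operatorname{cov}(A)$.\qed

\section{The proof of Lemma~\ref{extremal}}\label{sec:ext}

Let $T$ have $m$ edges. We will choose a vertex $z$ of $T$, put it on $w$, and embed $T-z$ in $G-w$ with the neighbours of $z$ in $H$. Recall that $\delta(G-w)\ge m^*-1$.

\paragraph{Embedding $T$ if (E1) fails.}
Let $Y$ violate (E1). Each cluster of $Y$ then has a neighbour in $Y$, so $Y\subseteq N(Y)$. Put
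$$U_1:=V_Y,\qquad Q:=V_{N(Y)\setminus Y},\qquad U_2:=V_{V(R)\setminus N(Y)}.$$
Both $U_i$ are nonempty, and $|Q|<(\frac13-\rho)m$. By~\eqref{vertexdeg}, each vertex of $U_i$ has at least $(\frac23-\eta)m$ neighbours in $U_i\cup Q$. In particular $|U_i|>\frac m3$.

Take $z$ and forests $F_1,F_2$ from (F2), with $\frac m3\le|F_2|\le|F_1|\le m^*$. Split $Q$ into $Q_1$ and $Q_2$ with $|Q_2|=\min\{|Q|,m^*-|F_1|\}$. The vertices of $U_1$ have at least $|F_1|-\eta m$ neighbours in $U_1\cup Q_1$. So (F4) embeds $F_1$ in this set, except for the $\lceil\eta m\rceil$ vertices furthest from $z$. We add these greedily, using $H$ for neighbours of $z$ and $G-w$ for the others. This is possible as $|F_1|\le m^*$.

At most $2\eta m$ vertices of $U_2\cup Q_2$ are now used. Most of its unused vertices lie in $U_2$, and each of those has at least
$$(\tfrac23-3\eta)m-|Q_1|\ge\min\{(\tfrac23-3\eta)m,\ m-|F_1|\}\ge|F_2|$$
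unused neighbours in $U_2\cup Q_2$. So (F4) embeds $F_2$.

\paragraph{The structure of $R$ if only (E2) fails.}
From now on (E1) holds, while $x$ and $Y$ violate (E2). Write $D:=\deg(x,Y)\le\mu(Y)$. As $\mu(N(Y))\ge\frac23-\eta$, we have
\begin{equation}\label{trap}
D>\tfrac12+\tfrac\rho3,\qquad\mu(N(Y))<1-\rho,\qquad\mu(N(Y))-D<\tfrac13-\rho .
\end{equation}
Put $I:=Y\setminus N(Y)$, $P:=Y\cap N(Y)$ and $Q:=N(Y)\setminus Y$. Then
\begin{equation}\label{surplus}
\mu(Q)-\mu(I)<\tfrac13-\rho,
\end{equation}
so $I\ne\emptyset$ by (E1). Since $N(I)\subseteq Q$, we get $\mu(Q)\ge\frac23-\eta$. Now~\eqref{trap} gives
\begin{equation}\label{PI}
\mu(P)<\tfrac13-\eta\qquad\text{and}\qquad\deg(x,I)\ge D-\mu(N(Y))+\mu(Q)>\tfrac13 .
\end{equation}

\paragraph{Colouring the tree.}
We balance the colour classes of $T-z$ by swapping colours in components, as is done in~\cite{BPS}. We need the following exact bound.

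\begin{claim}\label{colour}
There are a vertex $z$ and a proper colouring of $T-z$ with classes $C_1,C_2$, where $|C_1|\le|C_2|$, such that the following holds. Let $s$ be the sum, over the components of $T-z$, of the size of their smaller colour class. Then either $|C_2|\le\frac{m+1}2$, or $s\ge3$ and $|C_2|\le\frac{2m-s}3$.
\end{claim}

\begin{proof}
Give the two colour classes of $T$ the weights $1$ and $-1$ per vertex, so that the total weight $\omega$ is nonnegative. Direct each edge towards its side of weight more than $\omega/2$, if there is one, and let $z$ have no outgoing edge. The \emph{imbalance} of a component of $T-z$ is the absolute value of its weight. The imbalances sum to $\sigma:=m-2s$. A component of positive weight $\iota$ has $2\iota\le\omega\le\sigma+1$, and one of negative weight $-\iota$ has $0\le\omega\le\sigma+1-2\iota$. So all imbalances are at most $\frac{\sigma+1}2$.

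Choose the colouring to minimise $k:=|C_2|-|C_1|\ge0$, and assume $k\ge2$. The components with a majority in $C_2$ have total imbalance $\frac{\sigma+k}2$, so there are at least two of them. Each has imbalance at least $k$, as otherwise swapping its colours would reduce $k$. Thus $k\le\sigma/3$, that is, $|C_2|\le\frac{2m-s}3$.

Each of these components contributes to $s$. So if $s\le2$, there are exactly two, with imbalances $\iota_1,\iota_2\ge k$, and the rest of $T-z$ consists of $\iota_1+\iota_2-k\ge|\iota_1-\iota_2|$ isolated vertices. Swapping the colours in one of the two and recolouring the isolated vertices gives $k\le1$, a contradiction.
\end{proof}

\paragraph{Embedding $T$ if $|C_2|\le(\frac23-10\xi)m$.}
Set $a:=\frac12+5\xi$ and $b:=\frac23-5\xi$. By~\eqref{surplus}, there is a minimal nonempty set $I_0\subseteq I$ with $\mu(N(I_0))-\mu(I_0)<\frac13-\rho$. Note that $\mu(I_0)>\frac13$. Fix $y\in I_0$.

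\begin{claim}\label{flow}
For each of the following two conditions, there is a random edge $uv$ of $R$, with $u\in Y$ and $v\in Q$, that satisfies it for all $j$:
\begin{enumerate}[(i)]
\item $\mathbb P[u=j]\le d_{xj}\mu(j)/a$ and $\mathbb P[v=j]\le\mu(j)/b$;
\item $\mathbb P[u=j]\le\mu(j)/a$ and $\mathbb P[v=j]\le d_{yj}\mu(j)/b$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Y_1\subseteq Y$ and $Q_1\subseteq Q$ together cover all edges between $Y$ and $Q$. By the max-flow min-cut theorem, we need to show that the stated bounds sum to at least one over $Y_1\cup Q_1$. This holds if $Y_1=Y$, as $D\ge a$. So assume $Y_1\ne Y$.

For (i), if $I\not\subseteq Y_1$, then $\mu(Q_1)\ge\frac23-\eta\ge b$. Otherwise $Y_1$ contains $I$ and misses a cluster of $P$, so $\mu(Q_1)\ge\frac23-\eta-\mu(P)$. By~\eqref{PI}, the sum is at least $\frac1{3a}+\frac1{3b}>1$.

For (ii), let $Q_2:=N(y)\setminus Q_1$. As $\deg(y,Q_1)\ge b-\mu(Q_2)$ and $a<b$, it suffices to show $\mu(Y_1)\ge\mu(Q_2)$. We may assume $Q_2\ne\emptyset$, so $y\in Y_1$. The clusters of $Y\setminus Y_1$ have no neighbours in $Q_2$, so $\mu(Q_2)<\frac13$ by~\eqref{trap}. This settles the case $I_0\subseteq Y_1$. Otherwise $I_0\setminus Y_1$ is a nonempty proper subset of $I_0$, with all its neighbours in $N(I_0)\setminus Q_2$. The minimality of $I_0$ then gives $\mu(I_0\cap Y_1)>\mu(Q_2)$.
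\end{proof}

Add edges to $T-z$ to obtain a tree $T'$ with colour classes $C_1,C_2$. Root it and take a $\beta m$-cut of size at most $s(K)$. Place $C_2$ on $x$ and $C_1$ on $y$. For shrubs at $x$ use the route $xuvu$ with $uv$ as in (i), and for shrubs at $y$ use $yvuv$ with $uv$ as in (ii). Conditioning on the root avoiding a set $J$ with $\mu(J)\le\eta$ increases probabilities by a factor of at most $1+3\eta$. So each shrub $B$ has the budget
$$\tau_B(j):=(1+3\eta)\mu(j)\cdot\begin{cases}|B\cap C_1|/a&\text{if }j\in Y,\\ |B\cap C_2|/b&\text{if }j\in Q,\\ 0&\text{otherwise.}\end{cases}$$
These sum to at most $(1-\xi)L$ in each cluster. Hence Lemma~\ref{embed}, with $W=V(H)$ and $\mathcal K'=\emptyset$, embeds $T'$ in $H$.

\paragraph{Embedding $T$ if $|C_2|>(\frac23-10\xi)m$.}
Put $k:=\lfloor s/3\rfloor$. By Claim~\ref{colour},
\begin{equation}\label{exact}
3\le s<30\xi m,\qquad k\ge s/5,\qquad|C_2|\le m^*-k .
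\end{equation}

By~\eqref{surplus}, we can choose $im:=\lceil|V_Q|-(\frac13-\rho)m\rceil$ vertices of $V_I$, and $i\le0.7$ by~\eqref{trap}. They send at least $(\frac23-\eta)im^2$ edges to $V_Q$. Let $r:=\lfloor(\frac13+\frac\rho5)m\rfloor$. Suppose this bipartite graph has no subgraph of minimum degree more than $r$. Deleting vertices of degree at most $r$ until $2r$ vertices remain, we see that it has at most
$$r(im+|V_Q|-2r)+r^2\le(\tfrac13+\tfrac\rho5)(2i-\rho)m^2<(\tfrac23-\eta)im^2$$
edges, a contradiction. So there is a bipartite subgraph of minimum degree more than $r$, with parts $I'\subseteq V_I$ and $Q'\subseteq V_Q$.

From each component of $T-z$ that has an edge, take a smaller colour class, the non-leaves of the other class, and the neighbour of $z$. These vertices induce a forest $F_0$ of order at most $2s$. All other vertices of $T-z$ are isolated, or are leaves attached to $F_0$.

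Embed $F_0$ from the top down, with $C_1$ going to $I'$ and $C_2$ to $Q'$. For a vertex of $C_1$, choose uniformly among the available vertices that are adjacent to fewer than $k/2$ earlier images of $C_1$. By~\eqref{vertexdeg}, $G[V_I]$ has maximum degree at most $\eta m$. So the restriction excludes at most $2s\eta m/(k/2)\le20\eta m$ vertices, and at least $m/4$ choices remain. In particular, each choice is adjacent to a given earlier image of $C_1$ with probability at most $4\eta$. The probability that some image of $C_1$ is adjacent to at least $k/2$ later ones is therefore at most
$$2s\cdot2^{2s}(4\eta)^{s/10}<1 .$$
So we may assume that each image of $C_1$ is adjacent to at most $k-1$ others.

Next, embed the remaining leaves in $C_2$ greedily in $G-w$, using $V_Q$ whenever possible. We do not get stuck, since by~\eqref{exact} the image of the parent has at most
$$(|C_2|-1)+(k-1)\le m^*-2$$
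used neighbours in $G-w$. By~\eqref{vertexdeg}, at most $\eta m$ of these leaves go outside $V_Q$. Each vertex of $Q'$ has more than $r\ge|C_1|+\eta m$ neighbours in $I'$, so the remaining leaves in $C_1$ can be embedded in $I'$. Finally, the isolated vertices of $T-z$ go to unused vertices of $H$, which exist as $|H|\ge m$. This proves Lemma~\ref{extremal}.\qed

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, On a conjecture of Loebl, in \emph{Graph Theory, Combinatorics, and Algorithms}, Wiley, 1995, 1135--1146.

\bibitem{BPS} G.~Besomi, M.~Pavez-Sign\'e and M.~Stein, Degree conditions for embedding trees, \emph{SIAM J. Discrete Math.} 33 (2019). arXiv:1805.07338.

\bibitem{BHK} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person, Universality for bounded degree spanning trees in randomly perturbed graphs, \emph{Random Structures Algorithms} 55 (2019). arXiv:1802.04707.

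\bibitem{Coo} O.~Cooley, Proof of the Loebl--Koml\'os--S\'os conjecture for large, dense graphs, \emph{Discrete Math.} 309 (2009), 6190--6228.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{HRSW} F.~Havet, B.~Reed, M.~Stein and D.~R.~Wood, A variant of the Erd\H os--S\'os conjecture, \emph{J. Graph Theory} 94 (2020), 131--158.

\bibitem{HP} J.~Hladk\'y and D.~Piguet, Loebl--Koml\'os--S\'os conjecture: dense case, \emph{J. Combin. Theory Ser. B} 116 (2016). arXiv:0805.4834.

\bibitem{HR} J.~Hyde and B.~Reed, Graphs of minimum degree at least $\lfloor d/2\rfloor$ and large enough maximum degree embed every tree with $d$ vertices, \emph{Procedia Comput. Sci.} 223 (2023), 217--222.

\bibitem{KM} A.~Kathapurkar and R.~Montgomery, Spanning trees in dense directed graphs, \emph{J. Combin. Theory Ser. B} 156 (2022), 223--249.

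\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of a packing conjecture of Bollob\'as, \emph{Combin. Probab. Comput.} 4 (1995), 241--255.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996, 295--352.

\bibitem{PVW} A.~Pokrovskiy, L.~Versteegen and E.~Williams, Embedding trees using minimum and maximum degree conditions. arXiv:2512.16799.

\bibitem{RS1} B.~Reed and M.~Stein, Spanning trees in graphs of high minimum degree with a universal vertex I: An asymptotic result. arXiv:1905.09801.

\bibitem{RS2} B.~Reed and M.~Stein, Spanning trees in graphs of high minimum degree with a universal vertex II: A tight result. arXiv:1905.09806.

\bibitem{RiSc} O.~Riordan and A.~Scott, A short proof of the Erd\H os--S\'os conjecture. arXiv:2609.15893.

\end{thebibliography}
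\end{document}
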